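\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\Height}{\mathsf{Height}}
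\newcommand{\h}{\mathsf{h}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\mb}{\overline{\mathsf{m}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\coal}{\mathsf{c}}
\newcommand{\Xb}{\mathbf{x}}
\newcommand{\X}{\mathrm{x}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\title{Uniform attachment with freezing:\\ the height for an arbitrary sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform attachment tree with freezing is grown from a prescribed list of attachment and freezing steps. How tall is it? For every list, we show that the height is concentrated around an explicit deterministic value, computed from a convex minorant. The error is at most of the order of the square root of the height, which is optimal. We also show that random recursive trees have the smallest expected height, up to an additive constant.
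\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A random recursive tree grows by linking each new vertex to a uniformly chosen old one. With $n$ vertices, its height is asymptotic to $e\ln n$ \cite{Dev87,Pit94}, and it is known up to a bounded error \cite{AF13}. Motivated in part by contact tracing, Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKK} allowed vertices to freeze, after which they receive no further children. They determined the height of the resulting tree up to a factor $e$. In this paper we remove this factor, with no assumption on the way attachments and freezings alternate.

\paragraph{The model.} Fix $\Xb=(\X_i)_{i\ge1}\in\{-1,+1\}^{\N}$. The tree $\T_0$ consists of an active root. At step $i$ an active vertex of $\T_{i-1}$ is drawn uniformly at random. It receives a new active child if $\X_i=+1$, and it is frozen if $\X_i=-1$. The result is $\T_i=\T_i(\Xb)$. It has $S_i=1+\X_1+\dots+\X_i$ active vertices, and the process stops at $\tau=\inf\{i:S_i=0\}$. We always take $1\le n<\tau$, and we set
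\[
p_i=\frac{\1_{\{\X_i=1\}}}{S_i}\le\frac12,\qquad \h_j=p_1+\dots+p_j .
\]
The quantity $\h_n$, denoted by $\h_n^+$ in \cite{BBKK}, is the mean height of a uniform active vertex of $\T_n$.

\paragraph{Earlier work.} By \cite[Theorem 3]{BBKK}, the ratio $\Height(\T_n)/\h_n$ lies in $[1-\e,e+\e]$ with high probability, and it tends to $1$ if $\ln n=o(\h_n)$. The latter case covers the polynomial regimes studied in \cite{BBKK2}. When $\h_n$ is of order $\ln n$, the limit has been found for particular sequences: when $S_i$ grows linearly \cite[Theorem 4]{BBKK}, and for the infection tree of an SIR epidemic, whose study was completed by Kammerer, Kortchemski and S\'enizergues \cite{KKS}. For general sequences, Brandenberger, Briend, Cairns, Khanfir and Kortchemski \cite{BBCKK} proved that a tree with $\nu$ vertices has height at least $e\ln\nu-5\ln\ln\nu$ with high probability, which settled a conjecture of \cite{BBKK}.

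\paragraph{The first order of the height.} Let $\psi:[0,\infty)\to[1,\infty)$ be the inverse of $v\mapsto v\ln v-v+1$. Given nonnegative numbers $b=(b_j)_{1\le j\le k}$, let $L$ be the greatest convex function on $[0,\h_k]$ such that $L(0)=0$ and $L(\h_j)\le b_j$ for $1\le j\le k$. We set
\begin{equation}
\label{eq:Phi}
\Phi_k(b)=\int_0^{\h_k}\psi(L'(t))\dd t
\qquad\text{and}\qquad
\mb_n=\max_{1\le k\le n}\Phi_k\big((\ln S_j)_{1\le j\le k}\big).
\end{equation}

\begin{theorem}
\label{thm:lln}
The following assertions hold.
\begin{enumerate}
\item[(I)] Let $(\Xb^n)_{n\ge1}$ be any sequences such that $\tau(\Xb^n)>n$. Then for every $p\ge1$,
\[
\frac{\Height(\T_n(\Xb^n))}{\mb_n(\Xb^n)}\ \xrightarrow[n\to\infty]{\mathbb{L}^p}\ 1 .
\]
\item[(II)] If $\tau(\Xb)=\infty$, then almost surely $\Height(\T_n)=\mb_n+O\big(\sqrt{\h_n\ln\h_n}\big)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\paragraph{Examples.} Suppose that $\max_{j\le n}|\h_n^{-1}\ln S_j-\sigma(\h_j/\h_n)|\to0$, where $\sigma\ge0$ is continuous and concave on $[0,1]$ with $\sigma(0)=0$. Convex minorants of $\sigma$ are chords, so Theorem \ref{thm:lln} and Lemma \ref{lem:var} below give
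\[
\frac{\Height(\T_n)}{\h_n}\ \xrightarrow[n\to\infty]{\mathbb{L}^p}\ \sup_{0<u\le1}u\,\psi\Big(\frac{\sigma(u)}{u}\Big).
\]
The linear regime of \cite[Theorem 4]{BBKK} is the case $\sigma(u)=2cu/(c+1)$. For a tent-shaped $\sigma$, the supremum is reached either at the apex or on the descending side, which is the dichotomy found in \cite{KKS}. Without concavity the minorant is needed. If $S_j\le2$ until $\h_j$ reaches $\h_n/2$, and no vertex freezes afterwards, the limit is $(1+e)/2$. A union bound over vertices only gives the larger constant $\psi(1/2)$.

\paragraph{The optimal error term.} To go beyond Theorem \ref{thm:lln}, one should only count those active vertices whose descent survives. For $0\le j\le k\le n$, define the \emph{effective size} $N_{j,k}$ and its truncated logarithm by
\begin{equation}
\label{eq:N}
\frac1{N_{j,k}}=\frac1{S_k}+\sum_{i=j+1}^k\frac{\1_{\{\X_i=1\}}}{S_i(S_i-1)},\qquad \ell_{j,k}=\max(\ln N_{j,k},0).
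\end{equation}
Then set
\[
\m_n=\max_{1\le k\le n}\Phi_k\big((\ell_{j,k})_{1\le j\le k}\big).
\]
The following is our main result.

\begin{theorem}
\label{thm:main}
There is a universal constant $C$ such that for every $\Xb$, every $1\le n<\tau(\Xb)$ and every $\lambda\ge1$,
\[
\P\Big(\big|\Height(\T_n)-\m_n\big|>C\big(\sqrt{\lambda\h_n}+\lambda\big)\Big)\le e^{-\lambda}.
\]
In particular, $\E[\Height(\T_n)]=\m_n+O(\sqrt{\h_n})$ and $\mathrm{Var}(\Height(\T_n))=O(\h_n)$, uniformly in $\Xb$.
\end{theorem}

No choice of centring can improve the order $\sqrt{\h_n}$. Indeed, for $\Xb=(+1,-1,+1,-1,\dots)$ we have $\h_{2r}=r/2$, and $\Height(\T_{2r})-1$ is binomial with parameters $(r-1,1/2)$. Moreover, $\m_n$ cannot be replaced by $\mb_n$ (Remark \ref{rem:sharp}).

Theorem \ref{thm:main} is precise enough to detect a second-order term in the polynomial regime. This term has a transition at the exponent $1/2$, which is also critical for the scaling limits of \cite{BBKK2}.

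\begin{corollary}
\label{cor:poly}
Let $\alpha\in(0,1)$ and $c_1,c_2>0$, and assume that $c_1i^\alpha\le S_i\le c_2i^\alpha$ for all $i\ge1$. Then for every $p\ge1$,
\[
\frac{\Height(\T_n)-\h_n}{\sqrt{\h_n\ln n}}\ \xrightarrow[n\to\infty]{\mathbb{L}^p}\ \sqrt{2\max(2\alpha-1,0)} .
\]
\end{corollary}

\paragraph{The smallest possible height.} Our last result replaces the constant $5$ of \cite{BBCKK} by $3/2$.

\begin{theorem}
\label{thm:min}
There are universal constants $c,C>0$ such that, whenever $\T_n(\Xb)$ has $\nu\ge3$ vertices, for all $y\ge0$,
\[
\P\Big(\Height(\T_n)\le e\ln\nu-\tfrac32\ln\ln\nu-y\Big)\le Ce^{-cy}.
\]
Consequently, the minimum of $\E[\Height(\T_n(\Xb))]$ over all $(\Xb,n)$ giving $\nu$ vertices is $e\ln\nu-\frac32\ln\ln\nu+O(1)$.
\end{theorem}

\paragraph{Main ideas and their origin.} We work with the growth-coalescent construction of \cite{BBKK}. The principle behind \eqref{eq:Phi} is that an ancestral line can follow a given trajectory only if, at every time, the large deviation cost paid so far is at most the logarithm of the population size. This principle, and the convex hulls it produces, are classical for the generalised random energy model \cite{BK04} and for branching random walks in time-inhomogeneous environments \cite{FZ12,Mal15}. Related first and second moment arguments are applied to weighted recursive trees in \cite{PS22}. Formula \eqref{eq:N} is a discrete analogue of Kendall's expression for the survival probability of a birth-and-death process \cite{Ken48}.

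The difficulty here is uniformity. The population may collapse and recover any number of times, and the slope of $L$ may range over unboundedly many scales. For the upper bound we round the optimal exponential tilts to a quadratic grid, which leaves few enough events to treat all times $k$ at once. For the lower bound we change the law of one ancestral line, in the spirit of \cite{Lyo97}, and add a feedback that confines it to a narrow tube. Tubes whose width is a cube root are familiar from \cite{Mal15}. The feedback lets us avoid ballot and small-ball estimates.

\paragraph{Plan of the paper.} Section \ref{sec:prelim} collects properties of ancestral lines and of $\Phi_k$. Theorems \ref{thm:lln} and \ref{thm:main} are proved in Section \ref{sec:height}, Corollary \ref{cor:poly} in Section \ref{sec:poly}, and Theorem \ref{thm:min} in Section \ref{sec:min}. Section \ref{sec:open} lists some questions that we leave open.

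\section{Ancestral lines and the variational problem}
\label{sec:prelim}

From now on $\h=\h_n$. The letter $C$ stands for a finite constant which may change from line to line, and which is universal unless stated otherwise. Table \ref{tab} gathers the notation.

\begin{table}[htbp]
\caption{Main notation.}
\label{tab}
\centering
\begin{tabular}{cp{11.5cm}}
\toprule
$S_i,\ p_i,\ \h_i$ & number of active vertices, $\1_{\{\X_i=1\}}/S_i$, and $p_1+\dots+p_i$\\
$N_{j,k},\ \ell_{j,k}$ & effective size and its truncated logarithm, see \eqref{eq:N}\\
$\H(v)$ & height of the vertex $v$\\
$X_i(v)$ & indicator that step $i$ created an edge between the root and $v$\\
$(Y_i)$ & independent Bernoulli variables of parameters $(p_i)$\\
$J(\theta)$ & $\theta e^\theta-e^\theta+1$, so that $\psi(J(\theta))=e^\theta$\\
$L_k,\ \theta_i^*,\ \mu_k$ & convex minorant, optimal tilts and value of $\Phi_k$ for $(\ell_{j,k})_{j\le k}$\\
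\bottomrule
\end{tabular}
\end{table}

\subsection{The growth-coalescent construction}

Give each edge the label of the step that created it. Let $X_i(v)=1$ if an edge labelled $i$ lies on the path from the root to $v$, and $X_i(v)=0$ otherwise. Thus $\H(v)=\sum_iX_i(v)$.

Fix a horizon $k\le n$, and build forests $\F_k,\F_{k-1},\dots,\F_0$ as follows. The forest $\F_k$ consists of $S_k$ distinguishable isolated vertices, declared active. If $\X_i=-1$, then $\F_{i-1}$ is $\F_i$ together with a new isolated frozen vertex. If $\X_i=+1$, draw a uniform ordered pair $(T_1,T_2)$ of distinct trees of $\F_i$, and make the root of $T_2$ a child of the root of $T_1$ by an edge labelled $i$. The forest $\F_i$ has $S_i$ trees. By \cite[Theorem 8]{BBKK}, the single tree of $\F_0$ has the law of $\T_k$, including the edge labels and the status of the vertices.

In this construction $X_i(v)=1$ exactly when the tree containing $v$ is drawn as $T_2$ at step $i$. Hence, for a fixed active vertex $v$,
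\begin{equation}
\label{eq:line}
(X_i(v))_{i\le k}\overset{(d)}{=}(Y_i)_{i\le k}.
\end{equation}
The parent of a vertex born at step $k$ is a uniform active vertex of $\T_{k-1}$. So for such a vertex $X_k=1$, and $(X_i)_{i<k}$ has the law of $(Y_i)_{i<k}$.

Call a tree of $\F_i$ \emph{live} if it contains an active vertex, and let $\K_i$ be the number of live trees of $\F_i$.

\subsection{Laws of one and two ancestral lines}

\begin{lemma}
\label{lem:N}
The quantity $N_{j,k}$ is nondecreasing in $j$ and nonincreasing in $k$. Moreover $N_{k,k}=S_k$, $N_{j,k}\le S_j$, and $N_{j,k}\le(1+2p_j)N_{j-1,k}$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
Monotonicity in $j$ and the value of $N_{k,k}$ are clear. Passing from $k-1$ to $k$ leaves $1/N_{j,k}$ unchanged if $\X_k=1$, and increases it if $\X_k=-1$. Hence $N_{j,k}\le N_{j,j}=S_j$. The ratio $N_{j,k}/N_{j-1,k}$ equals $1$ if $\X_j=-1$. Otherwise it equals $1+N_{j,k}/(S_j(S_j-1))\le1+1/(S_j-1)\le1+2p_j$.
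\end{proof}

The next lemma explains the role of the effective size.

\begin{lemma}
\label{lem:first}
For $j\le k\le n$ and $\mathcal B\subset\{0,1\}^j$,
\[
\P\big(\exists\,v\text{ active in }\T_k:\ (X_i(v))_{i\le j}\in\mathcal B\big)\le(1+N_{j,k})\,\P\big((Y_i)_{i\le j}\in\mathcal B\big).
\]
\end{lemma}

\begin{proof}
All vertices of a given tree of $\F_j$ have the same sequence $(X_i)_{i\le j}$. Conditionally on $\F_j$, this sequence has the law of $(Y_i)_{i\le j}$. It therefore suffices to show that $y_j:=\E[\K_j]-1\le N_{j,k}$.

This holds for $j=k$. Put $a=\1_{\{\X_i=1\}}/(S_i(S_i-1))$, read as $0$ when $\X_i=-1$. Given $\F_i$, step $i$ decreases the number of live trees by one with probability $a\K_i(\K_i-1)$, and otherwise leaves it unchanged. By Jensen's inequality, $y_{i-1}\le y_i-ay_i^2\le y_i/(1+ay_i)$. Since $N_{i-1,k}=N_{i,k}/(1+aN_{i,k})$ and $y\mapsto y/(1+ay)$ is increasing, the claim follows by downward induction.
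\end{proof}

\begin{lemma}
\label{lem:two}
Let $v\ne v'$ be two fixed vertices of $\F_k$, and let $\coal$ be the step at which their trees merge. Then $\P(\coal=j)\le2(1/N_{j-1,k}-1/N_{j,k})$. Conditionally on $\coal=j$, the pairs $(X_i(v),X_i(v'))$, $i\le k$, are independent, and:
\begin{enumerate}
\item[--] for $i<j$, the two coordinates are equal and Bernoulli of parameter $p_i$;
\item[--] for $i=j$, exactly one coordinate equals $1$;
\item[--] for $i>j$ with $\X_i=1$, the pair equals $(1,0)$ or $(0,1)$ with probability $1/(S_i+1)$ each, and $(0,0)$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\X_i=1$, and suppose that $v$ and $v'$ lie in different trees of $\F_i$. Among the $S_i(S_i-1)$ ordered pairs of trees, two merge the trees of $v$ and $v'$. Among the remaining $(S_i-2)(S_i+1)$ pairs, $S_i-2$ have the tree of $v$ as $T_2$, and as many have the tree of $v'$ as $T_2$. These counts do not depend on the other steps. After step $\coal$, the two vertices lie in the same tree.
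\end{proof}

\subsection{Properties of the functional $\Phi_k$}

For $\theta\ge0$ put $J(\theta)=\theta e^\theta-e^\theta+1$. Then $\psi(J(\theta))=e^\theta$ and $\psi'(J(\theta))=1/\theta$. Thus $\psi$ is increasing and concave, with $\psi(0)=1$, $\psi(1)=e$ and $\psi'(1)=1$. We shall use
\begin{equation}
\label{eq:J}
\frac{\theta^2}2\le J(\theta)\le\frac{\theta^2e^\theta}2,\qquad \psi(a)\le1+\sqrt{2a}+a,\qquad \psi(a)-1\underset{a\to0}{\sim}\sqrt{2a}.
\end{equation}
The bound on $\psi$ follows from $e^\theta-1\le\theta+J(\theta)$, which is a rewriting of $\tanh(\theta/2)\le\theta/2$.

\begin{lemma}
\label{lem:var}
For all nonnegative $b=(b_j)_{j\le k}$,
\begin{equation}
\label{eq:var}
\Phi_k(b)=\max\Big\{\sum_{i\le k}p_i\psi(a_i)\ :\ a_i\ge0,\ \ \sum_{i\le j}p_ia_i\le b_j\text{ for all }j\le k\Big\}.
\end{equation}
In particular $\Phi_k$ is nondecreasing. Moreover, $\Phi_k(b+K)\le\Phi_k(b)+\sqrt{2K\h_k}+K$ for every constant $K\ge0$.
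\end{lemma}

\begin{proof}
The minorant $L$ is nondecreasing and piecewise linear. Let $t_1<\dots<t_R=\h_k$ be the right endpoints of its maximal linear pieces, and $\gamma_1<\dots<\gamma_R$ their slopes. Taking for $a_i$ the slope of $L$ on $[\h_{i-1},\h_i]$ shows that the maximum is at least $\Phi_k(b)$.

Conversely, let $(a_i)$ be admissible. Each $t_r$ is equal to $\h_j$ for some $j$ such that $b_j=L(t_r)$, so $E_r:=\sum_{i\le j}p_ia_i\le L(t_r)$. If $\gamma_1=0$, then $p_ia_i=0$ on the first piece, which we may discard. On the $r$-th piece we bound $\psi$ by its tangent at $\gamma_r$. Summing by parts, with $\psi'(\gamma_{R+1}):=0$, gives
\[
\sum_{i\le k}p_i\psi(a_i)-\Phi_k(b)\le\sum_r\big(\psi'(\gamma_r)-\psi'(\gamma_{r+1})\big)\big(E_r-L(t_r)\big)\le0 .
\]

Finally, let $(a_i)$ be admissible for $b+K$. Write $a_i=a_i'+a_i''$ with $a_i',a_i''\ge0$ and $\sum_{i\le j}p_ia_i'=(\sum_{i\le j}p_ia_i-K)_+$ for all $j$. Then $(a_i')$ is admissible for $b$, and $\sum_i p_ia_i''\le K$. By concavity and \eqref{eq:J}, $\psi(a_i)\le\psi(a_i')+\sqrt{2a_i''}+a_i''$. We conclude by the Cauchy--Schwarz inequality.
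\end{proof}

Let $\nu=(n+1+S_n)/2$ be the number of vertices of $\T_n$. At the $r$-th attachment step we have $p_i\ge1/(r+1)$, so
\begin{equation}
\label{eq:nu}
n/2\le\nu\le2e^{\h}.
\end{equation}

\begin{lemma}
\label{lem:compare}
We have $\h\le\m_n\le\mb_n\le e\h+1$ and $\mb_n-\m_n\le\sqrt{2\h\ln(1+2\h)}+\ln(1+2\h)$.
\end{lemma}

\begin{proof}
The first two inequalities follow from $\psi\ge1$ and $N_{j,k}\le S_j$. Since $\psi(a)\le e-1+a$, we have $\mb_n\le(e-1)\h+\ln\nu\le e\h+1$. Next, \eqref{eq:N} gives $N_{j,k}\ge(1+2\h)^{-1}\min_{j\le i\le k}S_i$. Replacing $b_j$ by $\min_{j\le i\le k}b_i$ does not change the constraints in \eqref{eq:var}. So we may apply Lemma \ref{lem:var} with $K=\ln(1+2\h)$.
\end{proof}

\paragraph{Optimal tilts.} Fix $k$, and let $L_k$ be the convex minorant associated with $(\ell_{j,k})_{j\le k}$. By Lemma \ref{lem:N}, $\ell_{0,k}=0$ and $0\le\ell_{j,k}-\ell_{j-1,k}\le2p_j$, so the slopes of $L_k$ lie in $[0,2]$. If $\X_i=1$, define $\theta_i^*\ge0$ by requiring that $J(\theta_i^*)$ be the slope of $L_k$ on $[\h_{i-1},\h_i]$. If $\X_i=-1$, put $\theta_i^*=\theta_{i-1}^*$. Then $0\le\theta_1^*\le\dots\le\theta_k^*\le2$, and
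\begin{equation}
\label{eq:opt}
\mu_k:=\Phi_k\big((\ell_{j,k})_{j\le k}\big)=\sum_{i\le k}p_ie^{\theta_i^*},\qquad L_k(\h_j)=\sum_{i\le j}p_iJ(\theta_i^*)\le\ell_{j,k}.
\end{equation}
The last inequality is an equality if $j\in\{0,k\}$ or $\theta_j^*<\theta_{j+1}^*$.

\section{Concentration of the height}
\label{sec:height}

In Sections \ref{ssec:upper}--\ref{ssec:lemmas} we assume that $1\le\lambda\le\h$, and we set
\[
\e=\sqrt{\lambda/\h}\in(0,1],\qquad\text{so that}\qquad \e\h=\lambda/\e=\sqrt{\lambda\h}.
\]

\subsection{The upper bound}
\label{ssec:upper}

\begin{proposition}
\label{prop:upper}
We have $\P\big(\Height(\T_n)>\m_n+C\sqrt{\lambda\h}\big)\le e^{-\lambda}$.
\end{proposition}

\begin{proof}
\emph{Step 1: discretisation.} Let $\beta_q=q^2\e$, and let $Q\ge2$ be the least integer such that $\beta_Q\ge2$. Then $\beta_Q\le8$ and $\h\le\lambda Q^4$. For $q\le Q$, consider the set of times
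\[
G_q=\Big\{\min\{j\ge0:\h_j\ge r\h/s^3\}\ :\ 1\le s\le q,\ 0\le r\le s^3\Big\},
\]
where $r,s$ are integers. These sets increase with $q$ and contain $0$, and $\#G_q\le2q^4$. For every $i\le n$, the largest element $j\le i$ of $G_q$ satisfies $\h_i-\h_j\le\h/q^3$.

For $\mathbf j=(j_1\le\dots\le j_q)$, with $j_0=0$, and for a sequence $X$ of zeros and ones, put
\[
D_q(\mathbf j,X)=\sum_{s=1}^q\ \sum_{j_{s-1}<i\le j_s}\big(\beta_sX_i-p_i(e^{\beta_s}-1)\big).
\]
Since $\E[e^{\beta Y_i}]\le\exp(p_i(e^\beta-1))$, we have $\E[e^{D_q(\mathbf j,Y)}]\le1$. Finally, let $z_q=A\lambda q^{3/2}$, where $A$ is a large universal constant.

\emph{Step 2: the exceptional events.} For $q<Q$, let $\mathcal E_q$ be the event that there exist $j_1\le\dots\le j_q$ in $G_q$, a time $k\in[j_q,n]$ and a vertex $v$ active in $\T_k$ such that
\[
\ell_{j_q,k}\le4\lambda q^4\qquad\text{and}\qquad D_q(\mathbf j,X(v))>\ell_{j_q,k}+z_q .
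\]
Fix $\mathbf j$ and the value $r$ of $\lfloor\ell_{j_q,k}\rfloor$, and let $k'$ be the least time $k\ge j_q$ giving this value. If $v$ is active at a time $k\ge k'$, consider the last vertex of the path from the root to $v$ which is present in $\T_{k'}$. This vertex is active in $\T_{k'}$, and it has the same sequence $(X_i)_{i\le k'}$ as $v$. By Lemma \ref{lem:first} at time $k'$ and Markov's inequality, the pair $(\mathbf j,r)$ contributes at most $(1+e^{r+1})e^{-r-z_q}\le4e^{-z_q}$. Therefore
\[
\P(\mathcal E_q)\le20\lambda q^4(2q^4)^qe^{-z_q}.
\]

Let $\mathcal E_Q$ be the event that there exist $k\le n$ with $\X_k=1$ and $j_1\le\dots\le j_{Q-1}\le j_Q=k$, with $j_1,\dots,j_{Q-1}\in G_Q$, such that the vertex $v$ born at step $k$ satisfies $D_Q(\mathbf j,X(v))>\ln S_k+z_Q$. For this vertex $\E[e^{D_Q(\mathbf j,X(v))}]\le e^8$, by the remark following \eqref{eq:line}. Hence
\[
\P(\mathcal E_Q)\le(2Q^4)^Q\sum_{k\le n}p_ke^{8-z_Q}\le e^8\lambda Q^4(2Q^4)^Qe^{-z_Q}.
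\]
For every $q\le Q$, the factor in front of $e^{-z_q}$ is at most $\exp(C\lambda q^{3/2})$. We may thus fix $A$ so that $\sum_{q\le Q}\P(\mathcal E_q)\le e^{-\lambda}$.

\emph{Step 3: a deterministic bound.} Suppose that no $\mathcal E_q$ occurs. Let $v$ be the vertex born at some step $k\le n$, and let $(\theta_i^*)$ be the optimal tilts for this $k$. Put $i_0=0$, and for $1\le q\le Q$ let $i_q$ be the number of $i\le k$ such that $\theta_i^*\le\beta_q$. Thus $i_Q=k$. For $q<Q$ let $j_q$ be the largest element of $G_q$ not exceeding $i_q$, and put $j_Q=k$. The sequence $(j_q)$ is nondecreasing. For $q<Q$, the equality case in \eqref{eq:opt} and \eqref{eq:J} give
\[
\ell_{j_q,k}\le\ell_{i_q,k}=L_k(\h_{i_q})\le J(\beta_q)\h\le4\lambda q^4 .
\]
Also $\ln S_k=L_k(\h_k)$. Writing $D_q=D_q((j_1,\dots,j_q),X(v))$, we deduce that
\begin{equation}
\label{eq:Dq}
D_q\le L_k(\h_{i_q})+z_q\qquad\text{for all }q\le Q.
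\end{equation}

Set $\sigma_q=1/\beta_q-1/\beta_{q+1}\le2/(\e q^3)$ for $q<Q$, and $\sigma_Q=1/\beta_Q$. Set also $\varphi(\beta)=(e^\beta-1)/\beta$. Since $\sum_{q\ge s}\sigma_q=1/\beta_s$,
\begin{equation}
\label{eq:Hv}
\H(v)=\sum_{q\le Q}\sigma_qD_q+\sum_{q\le Q}\varphi(\beta_q)(\h_{j_q}-\h_{j_{q-1}}).
\end{equation}
The second sum exceeds the same sum with $(i_q)$ in place of $(j_q)$ by
\[
\sum_{q<Q}\big(\varphi(\beta_{q+1})-\varphi(\beta_q)\big)(\h_{i_q}-\h_{j_q})\le C\sum_{q\ge1}q\e\,\frac{\h}{q^3}\le C\e\h .
\]
Moreover $\sum_q\sigma_qz_q\le C\lambda/\e$. Inserting \eqref{eq:Dq} and \eqref{eq:opt} in \eqref{eq:Hv}, we obtain
\[
\H(v)\le\sum_{q\le Q}\ \sum_{i_{q-1}<i\le i_q}p_i\,\frac{J(\theta_i^*)+e^{\beta_q}-1}{\beta_q}+C\sqrt{\lambda\h}.
\]
For $\theta\in[\beta_{q-1},\beta_q]$ we have $\beta_q-\theta\le2q\e$, so
\[
\frac{J(\theta)+e^{\beta_q}-1}{\beta_q}-e^\theta=\frac{e^{\beta_q}-e^\theta-(\beta_q-\theta)e^\theta}{\beta_q}\le C\,\frac{(\beta_q-\theta)^2}{\beta_q}\le C\e .
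\]
Hence $\H(v)\le\mu_k+C\sqrt{\lambda\h}\le\m_n+C\sqrt{\lambda\h}$.
\end{proof}

\subsection{The lower bound}
\label{ssec:lower}

\begin{proposition}
\label{prop:lower}
For every $1\le k\le n$, with probability at least $1-C\lambda e^{-\lambda}$, some active vertex of $\T_k$ has height at least $\mu_k-C\sqrt{\lambda\h}$.
\end{proposition}

Fix $k$, and write $N_j=N_{j,k}$, $\ell_j=\ell_{j,k}$ and $\Lambda_j=L_k(\h_j)$. The width of our tube will be given by
\[
w(y)=\lambda\,(1+y/\lambda)^{2/5},\qquad y\ge0 .
\]
This function is increasing and concave, and it satisfies
\begin{equation}
\label{eq:w}
w\ge\lambda,\qquad w'\le1,\qquad\int_0^\infty w'(y)^2\dd y\le\lambda,\qquad\int_0^\infty e^{-w(y)}\dd y\le C\lambda e^{-\lambda}.
\end{equation}
The proof rests on two lemmas, which are established in Section \ref{ssec:lemmas}. The first one lowers the optimal tilts slightly, so as to leave room for the tube.

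\begin{lemma}
\label{lem:target}
Let $A\ge5$. There exist $i_0\in\{1,\dots,k+1\}$ and $(\theta_i)_{i\le k}$, with $\theta_i=0$ for $i<i_0$ and $\e\le\theta_{i_0}\le\dots\le\theta_k\le2$, such that $B_j:=\sum_{i\le j}p_iJ(\theta_i)$ satisfies
\begin{equation}
\label{eq:room}
B_j+Aw(\Lambda_j)\le\Lambda_j\qquad\text{for }i_0\le j\le k,
\end{equation}
and such that $\sum_{i\le k}p_ie^{\theta_i}\ge\mu_k-C_A\sqrt{\lambda\h}$, where $C_A$ only depends on $A$.
\end{lemma}

By \eqref{eq:room}, for $i\ge i_0$ we have $S_i\ge N_i\ge e^{\Lambda_i}\ge e^{5\lambda}$. In view of \eqref{eq:N}, it follows that
\begin{equation}
\label{eq:small}
p_i\le e^{-5}\quad(i\ge i_0),\qquad\sum_{i=i_0}^kp_i^2\le2e^{-\lambda}.
\end{equation}

We now define a law $\Pt$ for a sequence $X=(X_i)_{i\le k}\in\{0,1\}^k$. Put
\[
Z_j=\sum_{i\le j}\theta_i(X_i-p_ie^{\theta_i}),\qquad\delta_j=(1+B_j/\lambda)^{-1/3},\qquad\vartheta_j=\theta_j\big(1-\delta_j\,\mathrm{sgn}(Z_{j-1})\big)\in[0,4],
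\]
with $\mathrm{sgn}(0)=0$. Under $\Pt$, given $X_1,\dots,X_{j-1}$, the variable $X_j$ is Bernoulli of parameter $p_je^{\vartheta_j}$. This parameter is less than $1$ by \eqref{eq:small}. The density of the first $j$ coordinates under $\Pt$ with respect to the law of $(Y_i)_{i\le j}$ is
\[
M_j(X)=\prod_{i\le j}f_i(X_i),\qquad\text{where}\quad f_i(1)=e^{\vartheta_i}\in[1,e^4],\quad f_i(0)=\frac{1-p_ie^{\vartheta_i}}{1-p_i}\le1 .
\]
Note that $f_i$ is determined by $X_1,\dots,X_{i-1}$, that it is nondecreasing, and that its mean under the Bernoulli law of parameter $p_i$ is $1$. Also, $M_j=1$ for $j<i_0$.

\begin{lemma}
\label{lem:tube}
There is a universal constant $C_1$, which does not depend on $A$, and a set $\G\subset\{0,1\}^k$ with $\Pt(\G)\ge1-C_1e^{-\lambda}$, such that every $X\in\G$ satisfies
\[
\ln M_j(X)\le B_j+C_1w(B_j)\quad\text{for all }j\le k,\qquad\text{and}\qquad\sum_{i\le k}X_i\ge\sum_{i\le k}p_ie^{\theta_i}-C_1\sqrt{\lambda\h}.
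\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $A=\max(5,C_1+1)$. By the two lemmas, it suffices to find an active vertex $v$ with $X(v)\in\G$. If $i_0=k+1$, then $\Pt$ is the law of $(Y_i)_{i\le k}$, and by \eqref{eq:line} any fixed active vertex will do. Assume that $i_0\le k$, and set
\[
W=\frac1{S_k}\sum_{v\text{ active}}M_k(X(v))\,\1_{\{X(v)\in\G\}}.
\]
By \eqref{eq:line}, $\E[W]=\Pt(\G)\ge1-Ce^{-\lambda}$. Since $\P(W>0)\ge\E[W]^2/\E[W^2]$, it remains to show that
\begin{equation}
\label{eq:second}
\E[W^2]\le1+C\lambda e^{-\lambda}.
\end{equation}

Put $\overline M_j=N_je^{-w(\ell_j)}=e^{\ell_j-w(\ell_j)}$ for $j\ge i_0$. The function $y\mapsto y-w(y)$ is nondecreasing, and $B_j\le\Lambda_j\le\ell_j$. So \eqref{eq:room} and Lemma \ref{lem:tube} show that on $\G$,
\begin{equation}
\label{eq:Mbar}
M_i\le\exp\big(B_j+C_1w(B_j)\big)\le\overline M_j\qquad\text{whenever }i\le j\text{ and }j\ge i_0 .
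\end{equation}
In particular, the diagonal terms contribute at most $\overline M_k/S_k=e^{-w(\ell_k)}\le e^{-\lambda}$ to $\E[W^2]$.

Now fix active vertices $v\ne v'$, and condition on $\coal=j$ as in Lemma \ref{lem:two}. Use primes for the quantities attached to $v'$. We claim that $(M_iM_i')_{j\le i\le k}$ is a supermartingale in increasing time $i$. Indeed, let $i>j$ with $\X_i=1$, and put $r=1/(S_i+1)<p_i$. Given the coordinates before $i$, the expectation of $f_i(X_i)f_i'(X_i')$ equals
\[
\big((1-r)f_i(0)+rf_i(1)\big)\big((1-r)f_i'(0)+rf_i'(1)\big)-r^2\big(f_i(1)-f_i(0)\big)\big(f_i'(1)-f_i'(0)\big).
\]
This is at most $1$, because $f_i$ and $f_i'$ are nonnegative, nondecreasing and of mean $1$ under the parameter $p_i$.

If $j<i_0$, then $M_jM_j'=1$, so $\E[M_kM_k'\mid\coal=j]\le1$. If $j\ge i_0$, then $M_{j-1}=M_{j-1}'$ has conditional mean $1$, and $M_jM_j'\le e^4M_{j-1}^2$. By \eqref{eq:Mbar},
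\[
\E\big[M_kM_k'\1_{\{X\in\G\}}\ \big|\ \coal=j\big]\le e^4\,\E\big[M_{j-1}^2\1_{\{M_{j-1}\le\overline M_j\}}\ \big|\ \coal=j\big]\le e^4\,\overline M_j .
\]
For $j\ge i_0$ we have $N_{j-1}\ge N_j/2\ge1$ by Lemma \ref{lem:N}. Hence Lemma \ref{lem:two} gives
\[
\P(\coal=j)\,N_j\le2\big(e^{\ell_j-\ell_{j-1}}-1\big)\le4(\ell_j-\ell_{j-1}).
\]
Summing over $j$, we get
\[
\E\big[M_kM_k'\1_{\{X\in\G\}}\big]\le1+4e^4\sum_{j=i_0}^k(\ell_j-\ell_{j-1})e^{-w(\ell_j)}\le1+4e^4\int_0^\infty e^{-w(y)}\dd y .
\]
With \eqref{eq:w}, this proves \eqref{eq:second}.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:target} and \ref{lem:tube}}
\label{ssec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:target}]
The function $y\mapsto y-Aw(y)$ is convex and negative at $0$. It has a unique zero $y_0$, and $y_0/\lambda$ only depends on $A$. Its positive part $\Gamma$ is convex, with $0\le\Gamma'\le1$. By \eqref{eq:w},
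\[
\int_0^\infty(1-\Gamma'(y))^2\dd y\le y_0+A^2\lambda\le C_A\lambda .
\]
The function $\Gamma\circ L_k$ is convex. For $\X_i=1$, let $\bar a_i$ be the slope of its chord over $[\h_{i-1},\h_i]$, and let $a_i=J(\theta_i^*)$ be the slope of $L_k$ there. Then $(\bar a_i)$ is nondecreasing and $0\le\bar a_i\le a_i\le2$. When $a_i>0$, the concavity of $\psi$ and \eqref{eq:J} give
\[
\psi(a_i)-\psi(\bar a_i)\le(1-\bar a_i/a_i)(\psi(a_i)-1)\le3(1-\bar a_i/a_i)\sqrt{a_i},
\]
and $\bar a_i/a_i$ is the average of $\Gamma'\circ L_k$ over $[\h_{i-1},\h_i]$. By the Cauchy--Schwarz inequality and a change of variables,
\[
\mu_k-\sum_{i\le k}p_i\psi(\bar a_i)\le3\int_0^{\h_k}\big(1-\Gamma'(L_k(t))\big)\sqrt{L_k'(t)}\dd t\le3\sqrt{C_A\lambda\h}.
\]

For $\X_i=1$, set $\theta_i=\ln\psi(\bar a_i)$ if this number is at least $\e$, and $\theta_i=0$ otherwise. For $\X_i=-1$, set $\theta_i=\theta_{i-1}$. The truncation costs at most $(e^\e-1)\h\le2\sqrt{\lambda\h}$. Let $i_0$ be the first index with $\theta_i>0$, or $k+1$ if there is none. For $j\ge i_0$ we have $0<B_j\le\Gamma(\Lambda_j)$, which gives \eqref{eq:room}.
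\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
Write $\Et_j$ for the expectation under $\Pt$ given $X_1,\dots,X_{j-1}$. Put $\Delta B_j=B_j-B_{j-1}$. By \eqref{eq:J}, $p_j\theta_j^2/2\le\Delta B_j\le4p_j\theta_j^2$. All the constants below are independent of $A$.

\emph{Step 1: the walk $Z$ stays in a tube.} Let $\Delta=Z_j-Z_{j-1}$. Then $|\Delta|\le2$ and $\Et_j[\Delta^2]\le2e^4p_j\theta_j^2$. The drift $\Et_j[\Delta]=p_j\theta_j(e^{\vartheta_j}-e^{\theta_j})$ satisfies
\[
\mathrm{sgn}(Z_{j-1})\,\Et_j[\Delta]\le-\delta_jp_j\theta_j^2\qquad\text{if }Z_{j-1}\ne0 .
\]
Put $\kappa_j=\delta_j/(4e^4)$ and $u=\kappa_jZ_{j-1}$. We use the addition formula for $\cosh$, the bounds $\cosh y\le1+y^2$ and $|\sinh y-y|\le y^2$ for $|y|\le1$, and $\cosh u\le1+|\sinh u|$. They give
\begin{align*}
\Et_j[\cosh(\kappa_jZ_j)]&\le\cosh u+2e^4\kappa_j^2p_j\theta_j^2\big(1+2|\sinh u|\big)-\kappa_j\delta_jp_j\theta_j^2|\sinh u|\\
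&=\cosh u+2e^4\kappa_j^2p_j\theta_j^2\ \le\ \cosh u+\delta_j^2\Delta B_j .
\end{align*}
Since $(\delta_j)$ is nonincreasing, the process
\[
\delta_j^3\cosh(\kappa_jZ_j)+\sum_{i=j+1}^k\delta_i^5\Delta B_i,\qquad0\le j\le k,
\]
is a nonnegative supermartingale. Its initial value is at most $1+\int_0^\infty(1+y/\lambda)^{-5/3}\dd y\le3\lambda$. So with probability at least $1-3e^{-\lambda}$ it never exceeds $\lambda e^\lambda$. In that case
\begin{equation}
\label{eq:tube}
|Z_j|\le\kappa_j^{-1}\ln\big(2\lambda e^\lambda\delta_j^{-3}\big)\le C\lambda\delta_j^{-6/5}=Cw(B_j)\qquad\text{for all }j\le k.
\end{equation}

\emph{Step 2: the density.} We have $f_i(0)\le\exp(-p_i(e^{\vartheta_i}-1))$, so
\[
\ln f_i(X_i)\le\vartheta_iX_i-p_i(e^{\vartheta_i}-1)+e^4p_iX_i\1_{\{i\ge i_0\}}.
\]
With $\eta_i=\vartheta_i-\theta_i$, this yields
\begin{equation}
\label{eq:lnM}
\ln M_j\le B_j+Z_j+R_j+e^4\sum_{i=i_0}^kp_iX_i,\qquad\text{where}\quad R_j=\sum_{i\le j}\big(\eta_iX_i-p_i(e^{\vartheta_i}-e^{\theta_i})\big).
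\end{equation}
Since $|\eta_j|\le\delta_j\theta_j\le2$,
\[
\ln\Et_j\big[e^{R_j-R_{j-1}}\big]\le p_je^{\vartheta_j}(e^{\eta_j}-1)-p_j(e^{\vartheta_j}-e^{\theta_j})=p_je^{\theta_j}(e^{\eta_j}-1)^2\le2e^6\delta_j^2\Delta B_j .
\]
Thus $\exp(R_j-2e^6\sum_{i\le j}\delta_i^2\Delta B_i)$ is a supermartingale. Moreover
\[
\sum_{i\le j}\delta_i^2\Delta B_i\le\int_0^{B_j}(1+y/\lambda)^{-2/3}\dd y\le3w(B_j).
\]
So with probability at least $1-e^{-\lambda}$ we have $R_j\le\lambda+6e^6w(B_j)$ for all $j\le k$. By \eqref{eq:small} and Markov's inequality, $\sum_{i\ge i_0}p_iX_i\le1$ with probability at least $1-2e^4e^{-\lambda}$. When these two events and \eqref{eq:tube} hold, \eqref{eq:lnM} gives $\ln M_j\le B_j+Cw(B_j)$ for all $j\le k$.

\emph{Step 3: the height.} Under $\Pt$, the variables $(X_i)_{i<i_0}$ are independent Bernoulli variables of parameters $(p_i)$. By Chernoff's bound, with probability at least $1-e^{-\lambda}$,
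\[
\sum_{i<i_0}(X_i-p_i)\ge-\sqrt{2\lambda\h}.
\]
If $i_0\le k$, set $1/\theta_{k+1}=0$. On the event \eqref{eq:tube}, two summations by parts give
\[
\sum_{i=i_0}^k(X_i-p_ie^{\theta_i})=\sum_{i=i_0}^k\Big(\frac1{\theta_i}-\frac1{\theta_{i+1}}\Big)Z_i\ge-C\Big(\frac{w(0)}{\theta_{i_0}}+\sum_{i=i_0}^k\frac{w(B_i)-w(B_{i-1})}{\theta_i}\Big).
\]
Here $w(0)/\theta_{i_0}\le\lambda/\e=\sqrt{\lambda\h}$. By two applications of the Cauchy--Schwarz inequality and \eqref{eq:w}, the last sum is at most
\[
\sum_{i=i_0}^k\Big(\frac{\Delta B_i}{\theta_i^2}\int_{B_{i-1}}^{B_i}w'(y)^2\dd y\Big)^{1/2}\le2\sqrt{\lambda\h}.
\]
We take for $\G$ the intersection of the four events introduced in these three steps.
\end{proof}

\subsection{Limit theorems for the height}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\le\lambda\le\h$ we apply Proposition \ref{prop:upper}, and Proposition \ref{prop:lower} with $k$ such that $\mu_k=\m_n$. Now let $\lambda\ge1$ with $\lambda>\h$. Then $\m_n\le4\lambda$ by Lemma \ref{lem:compare}. The vertex $v$ born at any given step satisfies $\E[e^{\H(v)}]\le e^{1+(e-1)\h}$, so by \eqref{eq:nu},
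\[
\P(\Height(\T_n)\ge6\lambda)\le2e^{1+e\h-6\lambda}\le e^{-\lambda}.
\]
Thus for all $\lambda\ge1$,
\[
\P\Big(|\Height(\T_n)-\m_n|>C\big(\sqrt{\lambda\h}+\lambda\big)\Big)\le Ce^{-\lambda/2}.
\]
Replacing $\lambda$ by a large constant multiple of $\lambda$ gives the stated inequality. Since $\h\ge1/2$, integrating it shows that for each $p\ge1$,
\begin{equation}
\label{eq:Lp}
\E\big[|\Height(\T_n)-\m_n|^p\big]^{1/p}\le C_p\sqrt{\h},
\end{equation}
where $C_p$ only depends on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By \eqref{eq:nu}, $\h_n\ge\ln(n/4)\to\infty$. So (I) follows from \eqref{eq:Lp} and Lemma \ref{lem:compare}.

For (II), note that $\mb_n$ and $\Height(\T_n)$ are nondecreasing in $n$. The sets $I_r=\{n:r\le\mb_n<r+1\}$, $r\in\N$, are finite intervals, on which $\h_n$ is of order $r$ by Lemma \ref{lem:compare}. Apply Theorem \ref{thm:main} with $\lambda=2\ln r$ at both ends of each nonempty $I_r$, $r\ge2$. By the Borel--Cantelli lemma and Lemma \ref{lem:compare}, almost surely the height is $r+O(\sqrt{r\ln r})$ at both ends. By monotonicity, the same holds throughout $I_r$.
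\end{proof}

\section{Regime with a polynomial number of active vertices}
\label{sec:poly}

In this section, constants may depend on $\alpha$, $c_1$ and $c_2$.

\begin{proof}[Proof of Corollary \ref{cor:poly}]
At least half of the first $n$ steps are attachments, so $\h$ is of order $n^{1-\alpha}$. Put $\gamma=\max(2\alpha-1,0)$. By \eqref{eq:Lp}, it suffices to prove that
\begin{equation}
\label{eq:poly}
\m_n=\h+\big(\sqrt{2\gamma}+o(1)\big)\sqrt{\h\ln n}.
\end{equation}

We start with the upper bound. Fix $k\le n$. Let $j$ be the largest index such that $\h_k-\h_j\ge\h/(\ln n)^2$, or $j=0$ if there is none. In the first case \eqref{eq:N} gives $1/N_{j,k}\ge(\h_k-\h_j)/(c_2n^\alpha)$. So in both cases $\ell_{j,k}\le\gamma\ln n+O(\ln\ln n)$, uniformly in $k$. Moreover $\h_k-\h_j\le1+\h/(\ln n)^2$ and $\ell_{k,k}\le\ln(n+1)$. We split the sum in \eqref{eq:var} at $j$, and apply \eqref{eq:J} and the Cauchy--Schwarz inequality to each part:
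\[
\mu_k\le\h+\sqrt{2\h\,\ell_{j,k}}+\sqrt{2(\h_k-\h_j)\,\ell_{k,k}}+\ell_{k,k}\le\h+\big(\sqrt{2\gamma}+o(1)\big)\sqrt{\h\ln n}.
\]

Since $\m_n\ge\h$, the lower bound is only needed for $\alpha>1/2$. Take $j=\lceil n/\ln n\rceil$, so that $\h_j=o(\h)$. By \eqref{eq:N},
\[
1/N_{j,n}\le C(n^{-\alpha}+j^{1-2\alpha})\le Cj^{1-2\alpha}.
\]
Hence there is $K=(\gamma+o(1))\ln n$ such that $\ell_{i,n}\ge K$ for all $j\le i\le n$. Choosing $a_i=(K/\h)\1_{\{i>j\}}$ in \eqref{eq:var} gives
\[
\mu_n\ge\h+(\h-\h_j)\big(\psi(K/\h)-1\big)=\h+(1+o(1))\sqrt{2K\h}.
\]
This proves \eqref{eq:poly}.
\end{proof}

\begin{remark}
\label{rem:sharp}
Let $\alpha=1/2$. The last argument, applied to $\ln S_i$ instead of $\ell_{i,n}$, gives $\mb_n\ge\h+(1+o(1))\sqrt{\h\ln n}$. On the other hand, $\Height(\T_n)-\h$ is $o(\sqrt{\h\ln n})$ in probability. Since $\ln\h\sim\frac12\ln n$, the error term of Theorem \ref{thm:lln} (II) is attained, and Theorem \ref{thm:main} fails with $\mb_n$ in place of $\m_n$.
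\end{remark}

\section{The smallest possible height}
\label{sec:min}

Let $\RR_s$ be a random recursive tree with $s$ vertices. By \cite[Corollary 1.3]{AF13}, there are $c,C>0$ such that
\begin{equation}
\label{eq:AF}
\E[\Height(\RR_s)]=e\ln s-\tfrac32\ln\ln s+O(1),\qquad\P\big(|\Height(\RR_s)-\E[\Height(\RR_s)]|\ge y\big)\le Ce^{-cy},
\end{equation}
the first estimate as $s\to\infty$, and the second for all $s\ge1$ and $y\ge0$.

A coupling of \cite{BBCKK} shows that the height of $\T_k$ stochastically dominates that of $\RR_{S_k}$. We need in addition a gain that measures the amount of freezing. Set
\[
d_k=\sum_{i\le k}\frac{\1_{\{\X_i=-1\}}}{S_{i-1}}.
\]
An immediate induction shows that $\h_k-d_k=\sum_{r=2}^{S_k}1/r$.

\begin{lemma}
\label{lem:push}
For $1\le k<\tau$, one can couple $\T_k$, $\RR_{S_k}$ and a random variable $\xi\ge0$ so that
\[
\Height(\T_k)\ge\Height(\RR_{S_k})+\xi\qquad\text{and}\qquad\E[e^{-\xi}]\le e^{-d_k/4}.
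\]
\end{lemma}

\begin{proof}
Run the growth-coalescent construction with horizon $k$, and identify each live tree with its set of active vertices. Call an attachment step a \emph{fusion} if $T_1$ and $T_2$ are both live. Given $\F_i$, an attachment step $i$ is a fusion with probability $\K_i(\K_i-1)/(S_i(S_i-1))$, and in that case the ordered pair of live trees is uniform. Conditionally on there being no fusion, any given live tree is drawn as $T_2$ with probability
\begin{equation}
\label{eq:push}
\frac{S_i-\K_i}{S_i(S_i-1)-\K_i(\K_i-1)}=\frac1{S_i+\K_i-1}\ge\frac{p_i}2 .
\end{equation}
These probabilities only depend on the fusions already performed. Hence, conditionally on all the fusion times and fused pairs, the events $\{X_i(v)=1\}$ at the other attachment steps are independent for each active vertex $v$, with probabilities \eqref{eq:push}.

Performing only the fusions amounts to running the construction on $S_k$ vertices without freezing. This produces a tree $\RR_{S_k}$ on the set of active vertices. Let $v$ be a highest vertex of $\RR_{S_k}$, chosen as a function of the fusions, and let $\xi$ be the sum of $X_i(v)$ over the steps that are not fusions. Then $v$ has height $\Height(\RR_{S_k})+\xi$ in $\T_k$.

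At the successive fusions, $\K_i$ takes the values $S_k,S_k-1,\dots,2$, and $S_i\ge\K_i$. So the sum of $p_i$ over the fusions is at most $\sum_{r=2}^{S_k}1/r=\h_k-d_k$. Given the fusions, $\xi$ is therefore a sum of independent Bernoulli variables with total mean at least $d_k/2$. Thus $\E[e^{-\xi}]\le\exp(-(1-e^{-1})d_k/2)\le e^{-d_k/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $b=1/(4e)$. Choose $k\le n$ which maximises $S_ke^{bd_k}$, and call $V$ this maximum. Note that $k\ge1$, since $S_1=2$. The increments of $(d_i)$ are at most $1$, so the number of frozen vertices of $\T_n$ is
\[
\sum_{i\le n}S_{i-1}(d_i-d_{i-1})\le V\sum_{i\le n}e^{-bd_{i-1}}(d_i-d_{i-1})\le Ve^b\int_0^\infty e^{-bt}\dd t .
\]
Since also $S_n\le V$, we get $\nu\le CV$, that is,
\[
e\ln S_k+d_k/4\ge e\ln\nu-C .
\]
By Lemma \ref{lem:push} and Markov's inequality, $\P(\xi\le d_k/4-y)\le e^{-y}$. By \eqref{eq:AF} and the bound $S_k\le\nu$,
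\[
\P\Big(\Height(\RR_{S_k})\le e\ln S_k-\tfrac32\ln\ln\nu-y\Big)\le Ce^{-cy}.
\]
As $\Height(\T_n)\ge\Height(\T_k)$, the first assertion follows after adjusting $c$ and $C$. Integrating it gives the lower bound on the expectation. The sequence without freezing gives the matching upper bound, by \eqref{eq:AF}.
\end{proof}

\section{Perspectives}
\label{sec:open}

We end with three questions that our arguments do not answer.
\begin{enumerate}
\item[(1)] The error in Theorem \ref{thm:main} is optimal over all sequences, but not for each of them. For instance, it hides the term $\frac32\ln\ln s$ of \eqref{eq:AF}. For which sequences is the centred height tight, and what is the correction to $\m_n$ in that case? By analogy with \cite{Mal15}, we expect a correction of order $\h_n^{1/3}$ when the relevant minorant has a smooth, strictly convex limit with slopes bounded away from $0$.
\item[(2)] In the setting of Corollary \ref{cor:poly}, what is the limit law of the centred height?
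\item[(3)] Can the additive constant in Theorem \ref{thm:min} be removed, in the sense that $\E[\Height(\T_n)]\ge\E[\Height(\RR_\nu)]$ for every sequence? Stochastic domination is known to fail \cite{BBCKK}.
\end{enumerate}

\end{document}
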